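\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Massive Dirac modes of the long-range Kitaev chain: existence, mass and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open Kitaev chain whose pairing decays with an exponent $\alpha<1$ is known from numerical diagonalisation to host massive Dirac modes. We give a rigorous theory of these modes for all $0<\alpha<1$. In the thermodynamic limit the subgap energies converge to those of an explicit operator on two half-infinite chains, tied together by one boundary condition at infinity. We prove that a subgap mode exists if and only if the winding number is $+1/2$, and that its mass is strictly positive. We then obtain the asymptotic mass, with its prefactor, near the boundaries of this phase. On approaching the Majorana phase it vanishes as $\exp[-{\rm const}/(1-\alpha)]$. Near the end point of the second critical line there is a whole tower of modes, with masses $(2j-1)\pi^3\Delta(1-\alpha)/8$, where $\Delta$ is the pairing strength. The half-integer winding number therefore decides whether massive modes exist, but does not bound their number.
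\end{abstract}
\maketitle

\section{Introduction}

The long-range Kitaev (LRK) chain of Vodola {\it et al.}~\cite{vodola14} is a $p$-wave superconducting wire~\cite{kitaev01} with hopping $w$, chemical potential $\mu$ and a pairing amplitude $\Delta/r^\alpha$. Its topological phase diagram is reviewed by Maity, Bhattacharya and Dutta~\cite{maity19}. For $\alpha>1$ the open chain has Majorana zero modes when $|\mu|<w$. For $\alpha<1$ the winding number is $\nu=+1/2$ when $\mu<w$ and $\nu=-1/2$ when $\mu>w$. In the former phase, spectra of finite chains show a subgap level of non-zero energy. This massive Dirac mode (MDM) is attributed to the hybridisation of two Majorana modes~\cite{vodola16,viyuela16}, and has been interpreted as a weakened bulk-boundary correspondence~\cite{lepori17}.

Most analytical work concerns zero modes. For $\alpha>1$, J\"ager {\it et al.}~\cite{jaeger20} found their spatial decay. Jones, Thorngren and Verresen~\cite{jones23} proved the bulk-boundary correspondence for summable couplings by the Wiener-Hopf method, and listed the general case $\alpha<1$ as an open question. Bespalov~\cite{bespalov23} used the same method to find the tails and the finite-size splitting of Majorana modes, in particular when hopping and pairing both decay slowly. A non-zero mass was calculated by Patrick, Neupert and Pachos~\cite{patrick17} for a chain in which neither hopping nor pairing decays at all. For $0<\alpha<1$, recent work still obtains the mass from numerical finite-size data~\cite{haink25}. To our knowledge, it has not been proved that the mass has a thermodynamic limit, that this limit is positive, or that it lies inside the gap.

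In this paper we prove these three statements for all $0<\alpha<1$ and $\mu<w$. We also derive an exact equation for the masses and determine them asymptotically near the phase boundaries. The results show that the picture of a single hybridised pair is incomplete, because the number of MDMs is unbounded within the phase $\nu=+1/2$.

The paper is arranged as follows. Sec.~\ref{sec_model} introduces the model, and Sec.~\ref{sec_limit} constructs its thermodynamic limit. Sec.~\ref{sec_phase} establishes the phase diagram. The mass near the phase boundaries is calculated in Sec.~\ref{sec_mass}, and Sec.~\ref{sec_conclusion} contains concluding remarks. Two estimates for finite chains are proved in Appendix~\ref{app}.

\section{Long-range Kitaev model with open ends}
\label{sec_model}

We consider the sites $n=0,\dots,L-1$ and the Hamiltonian
\be
H=-\mu\sum_n\Big(c_n^\dagger c_n-\frac12\Big)-\frac w2\sum_n\big(c_n^\dagger c_{n+1}+{\rm h.c.}\big)+\frac\Delta2\sum_{n<m}\frac{c_nc_m+{\rm h.c.}}{(m-n)^\alpha},
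\ee
with $w,\Delta>0$ and $0<\alpha<1$. We write
\[
z=e^{ik},\qquad \ep=1-\alpha,\qquad \delta=\alpha/2 .
\]
For a function $b$ on the unit circle, $T_L(b)=(b_{m-n})$ is the $L\times L$ Toeplitz matrix of its Fourier coefficients. The quasiparticle energies $E_1(L)\le E_2(L)\le\dots$ are the singular values~\cite{lieb61} of $T_L(\mu+w\cos k+i\Delta f)$, where
\be
f(k)=\sum_{r\ge1}\frac{\sin kr}{r^\alpha}=\frac1{2\Gamma(\alpha)}\int_0^\infty\frac{u^{\alpha-1}\sin k}{\cosh u-\cos k}\,du .
\label{f_int}
\ee
Thus $f>0$ on $(0,\pi)$ and $f'(\pi)<0$. The expansion of the polylogarithm~\cite{nist} gives, for $0<k<2\pi$,
\be
f(k)=C_\alpha k^{-\ep}+g_\alpha(k),\qquad C_\alpha=\Gamma(\ep)\sin(\pi\ep/2).
\label{f_exp}
\ee
Here $g_\alpha$ is odd and jointly analytic in $k$ and $\alpha$ for $|k|<2\pi$ and $0<\alpha\le1$, and $g_1=-k/2$. The bulk gap is
\be
E_g=\min_k\sqrt{(\mu+w\cos k)^2+\Delta^2f(k)^2}.
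\ee

If $\mu\ge w$, the symmetric part of the Toeplitz matrix is bounded below by $\mu-w=E_g$. Hence
\be
E_1(L)\ge E_g\qquad\text{for all }L\text{ when }\mu\ge w .
\label{trivial}
\ee
From now on $\mu<w$. After a transposition and a change of sign, the matrix becomes $T_L(b)$ with
\be
b=p+i\Delta f,\qquad p=-(\mu+w\cos k).
\ee
If $J$ is the reflection $n\to L-1-n$, then $K_L=JT_L(b)$ is real and symmetric, and the $E_j(L)$ are the moduli of its eigenvalues.

\subsection{Wiener-Hopf factorisation}

We identify a square-summable sequence on a half-infinite chain with the function $x(z)=\sum_{n\ge0}x_nz^n$ in the Hardy space $H^2$. The operator $P$ discards negative Fourier modes, and $T(b)x=P(bx)$. A bar denotes complex conjugation on the circle, and an integral without limits is an average over the circle. Standard facts about $H^2$ can be found in Ref.~\cite{duren}.

The singularity of $b$ is that of
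\be
\omega=\frac{|1-z|^\alpha}{1-z},\qquad \bar\omega=-z\omega,\qquad \arg\omega=\frac{\pi-k}2\quad(0<k<2\pi).
\ee
By Eq.~\eqref{f_exp}, $b-\Delta C_\alpha\omega$ is continuous. The ratio $B=b/\omega$ is H\"older continuous with exponent $\ep$ and has no zeros. Its phase is odd, equals
\be
\vartheta(k)=\frac k2-\arctan\frac{p(k)}{\Delta f(k)}\qquad(0<k<\pi),
\ee
and vanishes at $k=0$ and $k=\pi$.

We split $\ln B$ into positive and negative Fourier modes and share the constant term equally. This gives $B=B_+B_-$, where $B_+$ and $\bar B_-$ are analytic and invertible in the disc. By Privalov's theorem they are H\"older continuous with exponent $\ep$. Moreover $|B_\pm|^2=|B|e^{\pm s}$, where
\be
s(k)=\frac1\pi\,{\rm P.V.}\!\int_0^\pi\frac{\vartheta(q)\sin q}{\cos k-\cos q}\,dq .
\label{conj}
\ee
The transform \eqref{conj} sends $\sin nq$ to $\cos nk$. It therefore recovers, up to a constant, the real part of an analytic function with real coefficients from its imaginary part.

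The function $d=(1-z)^{-\delta}$ has coefficients $d_n\simeq n^{\delta-1}/\Gamma(\delta)$, so it is normalisable precisely because $\alpha<1$. It satisfies
\be
\omega d=-\bar z(1-\bar z)^{\delta-1},\qquad \bar\omega d=(1-\bar z)^{\delta-1},
\label{omega_d}
\ee
whence $T(\omega)d=0$ and $T(\bar\omega)d=1$. As in the Wiener-Hopf construction of Refs.~\cite{jones23,bespalov23}, we obtain a solution of $T(b)\varphi=0$:
\be
\varphi=e^{s(0)/2}\frac{d}{B_+},\qquad N\equiv\|\varphi\|^2=\frac1{2\pi}\int_0^\pi\frac{e^{s(0)-s(k)}}{\sin(k/2)\,|b(k)|}\,dk .
\label{N}
\ee

\section{Thermodynamic limit and the mass equation}
\label{sec_limit}

A state bound to the ends of a long chain is described by a pair $\Psi=(x,y)\in H^2\oplus H^2$, where $x$ is read from the left end and $y$ from the right end. For continuous symbols the two ends decouple~\cite{bottcher}. Here they remain linked. Let
\be
\cM=(1-z)^\ep H^2=\{x\in H^2:\ \omega x\in L^2\},
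\ee
and note that $d\notin\cM$. We define
\be
K(x,y)=\big(T(\bar b)y,\;T(b)x\big),\qquad
\cD=\{(cd+x_0,\;cd+y_0):\ c\in\mathbb C,\ x_0,y_0\in\cM\}.
\label{K}
\ee
The domain $\cD$ requires the tails $n^{\alpha/2-1}$ at the two ends to have the {\it same amplitude} $c$.

\medskip
\noindent\textbf{Result 1.} {\it The operator $K$ is self-adjoint, and its spectrum in $(-E_g,E_g)$ is discrete. Let $m_1\le m_2\le\dots$ be the moduli of these eigenvalues, the list being continued by $E_g$ if it is finite. Then $E_j(L)\to m_j$ as $L\to\infty$, for every $j$. Furthermore,}
\be
K^{-1}=\begin{pmatrix}|\varphi\rangle\langle\varphi|&G\\ G^\dagger&0\end{pmatrix},
\label{Kinv}
\ee
{\it with the bounded operator $G$ of Eq.~\eqref{G}, and}
\be
N\le\frac1{m_1}\le N+\frac{\|G\|^2}{N}.
\label{bounds}
\ee
{\it In particular $m_1>0$.}
\medskip

The proof occupies the rest of this section.

\subsection{Invertibility}

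Let $\chi=\omega(1-z)^\ep=e^{i\delta(\pi-k)}$ for $0<k<2\pi$. Since $\re\chi\ge\sin(\pi\ep/2)$, the operator $T(\chi)$ has an inverse of norm at most $1/\sin(\pi\ep/2)$. For $h\in H^2$,
\[
T(\omega)\big[(1-z)^\ep h\big]=T(\chi)h,\qquad
T(\bar\omega)\big[cd+(1-z)^\ep h\big]=T(\chi)\big[c(1-z)^\delta-zh\big].
\]
Thus $T(\omega):\cM\to H^2$ and $T(\bar\omega):\mathbb Cd+\cM\to H^2$ are bijections with bounded inverses.

Multiplication by an analytic function $F$ of H\"older exponent $\ep$ preserves $\cM$ and sends $d$ into $F(1)d+\cM$. Since $T(b)=T(B_-)T(\omega)B_+$ and $T(\bar b)=T(\bar B_+)T(\bar\omega)\bar B_-$, the same two statements hold with $b$ in place of $\omega$. The inverse of $T(b)$ on $\cM$ is
\be
G=\frac{(1-z)^\ep}{B_+}\,T(\chi)^{-1}T(1/B_-),\qquad
\|G\|\le\frac{2^\ep\,\|1/B_+\|_\infty\|1/B_-\|_\infty}{\sin(\pi\ep/2)} .
\label{G}
\ee
To solve $K(x,y)=(h,h')$, one first finds $y$ from $h$, which fixes $c$. Then $x$ is $Gh'$ plus the multiple of $\varphi$ with tail amplitude $c$. Hence $K$ maps $\cD$ bijectively onto $H^2\oplus H^2$ and has a bounded inverse.

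\subsection{Relation to the finite chain}

We embed $\mathbb C^L$ isometrically in $H^2\oplus H^2$ by reading the left half of a vector from the left end and the right half from the right end. Norm convergence ($\to$) and weak convergence ($\rightharpoonup$) refer to this embedding. We need two properties.

\medskip
\noindent\textbf{(a) Approximation:} {\it for every $\Psi\in\cD$ there are $\psi_L\to\Psi$ with $K_L\psi_L\to K\Psi$.}

If $r$ is continuous and $\psi_L\to(x,y)$, then $T_L(r)\psi_L\to(T(r)x,T(\tilde r)y)$, where $\tilde r(k)=r(-k)$. This is clear for trigonometric polynomials and follows in general by uniform approximation. Our symbols have real coefficients, so $\tilde r=\bar r$, and it suffices to treat $b=\omega$.

Polynomials divisible by $1-z$ are dense in $\cM$ for the norm $\|\omega x\|$, because $(1-z)^\alpha$ is an outer function. For such a polynomial $\omega x\in L^2$, and we simply place it at the appropriate end of the chain. The vector $(d,d)$ is treated in Appendix~\ref{app}. A diagonal sequence gives the general case.

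\medskip
\noindent\textbf{(b) No subgap states away from the ends:} {\it if $\|\psi_L\|=1$ and $\psi_L\rightharpoonup0$, then $\liminf\|K_L\psi_L\|\ge E_g$.}

We may assume that $\|K_L\psi_L\|$ is bounded, and we regard $\psi_L$ as a polynomial of degree less than $L$. Appendix~\ref{app} shows that
\be
\big\||1-z|^{-\ep/4}\psi\big\|\le C\big(\|T_L(b)\psi\|+\|\psi\|\big),
\label{apriori}
\ee
with $C$ independent of $L$. The weight of $\psi_L$ near $k=0$ is therefore uniformly small.

Let $g$ be a trigonometric polynomial of degree $M$ vanishing at $z=1$, so that $gb$ is continuous. The Fourier coefficients of $gb\psi_L$ and $g\,T_L(b)\psi_L$ agree for $M\le n<L-M$. The remaining coefficients of $gb\psi_L$ tend to zero in $\ell^2$, as one sees by approximating $gb$ by trigonometric polynomials and using $\psi_L\rightharpoonup0$. Hence
\[
\|gb\psi_L\|\le\|g\|_\infty\|K_L\psi_L\|+o(1).
\]
Now let $g$ approach the continuous function $1/b$ uniformly. Then $\|g\|_\infty\to1/E_g$, and $gb\to1$ uniformly away from $k=0$. This proves (b).

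\subsection{The mass equation and convergence of the spectrum}

By (a), $K$ inherits the symmetry of $K_L$. Being surjective, it is self-adjoint. Its inverse therefore has the form \eqref{Kinv}, except that the upper left entry could be any multiple of $|\varphi\rangle\langle\varphi|$.

To fix this multiple, take $y=d/\bar B_-$ and $x=e^{s(0)}d/B_+$. The tail amplitudes agree because $B_+(1)/B_-(1)=e^{s(0)}$. By Eq.~\eqref{omega_d}, $K(x,y)=(h,0)$ with the constant function $h=B_+(0)$. Since $\varphi\langle\varphi,h\rangle=x$, the multiple is one.

Eliminating $y$ from $\Psi=EK^{-1}\Psi$ gives the exact mass equation
\be
E\,\big\langle\varphi,(1-E^2GG^\dagger)^{-1}\varphi\big\rangle=1 .
\label{secular}
\ee
It characterises the eigenvalues among all $E$ for which $1-E^2GG^\dagger$ is invertible.

For the convergence, define $m_j$ provisionally as the $j$-th min-max value of $\|K\Psi\|/\|\Psi\|$ on $\cD$. Wave packets centred at a minimum of $|b|$ show that $m_j\le E_g$, and (a) gives $\limsup E_j(L)\le m_j$.

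Suppose that $E_j(L)\to e<E_g$ along a subsequence. Passing to a further subsequence, each of the $j$ lowest normalised eigenvectors $\psi_L$ has a weak limit $\Psi$, and its eigenvalue has a limit $E$ with $|E|\le e$. Testing against the sequences of (a) and using self-adjointness gives $K\Psi=E\Psi$. Let $\psi'_L$ be the sequence that (a) provides for $\Psi$. Then $\psi_L-\psi_L'\rightharpoonup0$ and $(K_L-E)(\psi_L-\psi'_L)\to0$, so (b) forces $\psi_L\to\Psi$ in norm. The $j$ limits are thus orthonormal, which gives $m_j\le e$. Hence $E_j(L)\to m_j$. The norm convergence also shows that subgap states are bound to the ends.

The number of levels below $e<E_g$ is bounded as $L\to\infty$. Otherwise some combination of them would vanish on a growing number of sites at both ends, contradicting (b). So $m_j\to E_g$ as $j\to\infty$, and by the min-max principle the spectrum of $K$ in the gap is discrete.

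Finally, $1/m_1=\|K^{-1}\|$ lies between $N$ and $\big(N+\sqrt{N^2+4\|G\|^2}\big)/2$. This gives Eq.~\eqref{bounds} and completes the proof of Result 1.

\section{Topological phase diagram}
\label{sec_phase}

\noindent\textbf{Result 2.} {\it For all $0<\alpha<1$ and $w,\Delta>0$, the open chain has a subgap mode in the thermodynamic limit if and only if $\mu<w$, that is, $\nu=+1/2$. In that case $0<m_1<E_g$.}
\medskip

In view of Eq.~\eqref{trivial} and Result 1, it remains to find a trial state with $\|K\Psi\|<E_g\|\Psi\|$ for $\mu<w$. We construct a state at the band edge which gains energy at one end and loses energy at the other, and show that the gain is larger.

\subsection{A comparison symbol}

Let $k_0\in(0,\pi]$ minimise $|b|$, and let $\theta=\arg b$, which lies in $(0,\pi)$ for $0<k<\pi$. We claim that there is a smooth unimodular function $e^{i\kappa(k)}$, with $\kappa$ odd, such that for $k\in(0,\pi)$, $k\ne k_0$,
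\be
|b|\cos(\theta-\kappa)<E_g,\qquad {\rm sgn}\sin(\theta-\kappa)={\rm sgn}(k_0-k),
\label{compare}
\ee
while $\kappa(k_0)=\theta(k_0)$ and $\gamma\equiv\kappa'(k_0)-\theta'(k_0)>0$.

\medskip
\noindent\textbf{(a) Band minimum at $k_0=\pi$:} We take $\kappa=0$. The claim holds because $E_g-p=w(1+\cos k)$, $f>0$ and $f'(\pi)<0$. For later use we set $\Pi=1+z$ and $\ell=1$.

\medskip
\noindent\textbf{(b) Band minima at $\pm k_0$, with $k_0<\pi$:} We set $\Pi=1-2z\cos k_0+z^2$ and $\ell=(1+z)/2$. We take $\tan(\kappa/2)=a\tan(k/2)$, where $a>0$ is fixed by $\kappa(k_0)=\theta(k_0)$. Equivalently, $e^{i\kappa}=(z-r)/(1-rz)$ with $r=(a-1)/(a+1)$. Then
\be
\frac{E_g-|b|\cos(\theta-\kappa)}{\cos^2(\kappa/2)}=(E_g-p)+a^2(E_g+p)\tan^2\frac k2-2a\Delta f\tan\frac k2 .
\label{convex}
\ee
Consider the right-hand side as a function of $c=\cos k$. The first term is linear. The second is $a^2(E_g+w-\mu)(1-c)/(1+c)$ plus a linear term, and has a positive second derivative. The third is convex, because by Eq.~\eqref{f_int} the function $f\tan(k/2)$ is a positive superposition of the concave functions $(1-c)/(\cosh u-c)$.

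The left-hand side vanishes at $k_0$ together with its derivative. It is therefore positive elsewhere, and the zero is exactly of second order. Since $|b|''(k_0)\ge0$, this requires $\gamma\neq0$. The difference $\theta-\kappa$ runs from $\pi/2$ to $-\pi$ and lies in $(-\pi,\pi)$. It cannot vanish away from $k_0$, because $|b|\ge E_g$. This proves the claim.

\subsection{The trial state}

Write $\lambda=E_ge^{i\kappa}$ and $\beta=b-\lambda$. On $(0,\pi)$,
\be
\beta=i\,{\rm sgn}(k_0-k)\,|\beta|\,e^{i(\kappa+\tau)},\qquad
\tau=\arctan\frac{E_g-|b|\cos(\theta-\kappa)}{|b|\sin(\theta-\kappa)} .
\label{tau}
\ee
By Eq.~\eqref{compare}, $\tau$ has the sign of $k_0-k$. The only zeros of $\beta$ are the simple zeros at $\pm k_0$, with $\beta'(k_0)=-i\gamma\lambda(k_0)$.

The function $D=\beta/(\omega\Pi)$ therefore has no zeros and has H\"older exponent $\ep$. Its phase is $\kappa+\tau-\arg\ell$, which vanishes at $0$ and $\pi$. We factorise $D=D_+D_-$ as before and put
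\be
X=\frac{D_+(1)}{D_+}\,d,\qquad Y=\frac{D_-(1)}{\bar D_-}\,\ell\,d .
\ee
Both have tail amplitude one. By Eq.~\eqref{omega_d} and $\bar\Pi/\Pi=\bar z^{\deg\Pi}$, the functions $\beta X/\Pi$ and $\bar\beta Y/\Pi$ contain only negative Fourier modes.

The function $Y/X$ is analytic, equals one at $z=1$ and has phase $\kappa+\tau$. The transform \eqref{conj} then gives
\be
S\equiv\ln\left|\frac{X}{Y}\right|_{k=k_0}=\frac{1-\cos k_0}{\pi}\,{\rm P.V.}\!\int_0^\pi\frac{(\kappa+\tau)\cot(q/2)}{\cos q-\cos k_0}\,dq .
\label{S}
\ee
The contribution of $\tau$ is positive, since $\tau$ has the sign of the denominator. In case (b), $\kappa$ is the imaginary part of $2\ln[(1+z)/(1-rz)]$. The real part of this function increases with $\cos k$, so $\kappa$ also contributes positively. Hence $S>0$.

For $0<\rho<1$ let $\Pi_\rho(z)=\Pi(\rho z)\Pi(1)/\Pi(\rho)$, and take $\Psi=(x,y)=(X,Y)/\Pi_\rho\in\cD$. Subtracting the two functions annihilated by $P$, we find
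\be
T(b)x=P\big[(\lambda+\beta h_\rho)x\big],\qquad T(\bar b)y=P\big[(\bar\lambda+\bar\beta h_\rho)y\big],\qquad h_\rho=\frac{\Pi-\Pi_\rho}{\Pi}.
\label{trial}
\ee
The polynomial $\Pi-\Pi_\rho$ is of order $1-\rho$ and vanishes at $z=1$. So $\beta h_\rho/(1-\rho)$ and $\bar\beta h_\rho/(1-\rho)$ converge uniformly to continuous functions as $\rho\to1$. At $k_0$ the limits are $-i\beta'=-\gamma\lambda$ and $-i\bar\beta'=+\gamma\bar\lambda$, and at $-k_0$ they are the complex conjugates.

Meanwhile $(1-\rho)|x|^2$ and $(1-\rho)|y|^2$ concentrate at $\pm k_0$, with total weights $\Lambda e^{2S}$ and $\Lambda$ for some $\Lambda>0$. Dropping the projections in Eq.~\eqref{trial}, we obtain
\be
\limsup_{\rho\to1}\big(\|K\Psi\|^2-E_g^2\|\Psi\|^2\big)\le-2\gamma E_g^2\Lambda\,(e^{2S}-1)<0 .
\ee
This proves Result 2.

\section{Dirac mass near the phase boundaries}
\label{sec_mass}

\subsection{A lower bound from analytic multipliers}

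The following bound is in the spirit of the Helson-Szeg\H{o} and Widom-Devinatz criteria~\cite{helson60,bottcher}. Let $v$ be meromorphic in the disc, continuous up to the circle and non-zero there, with $j-1$ zeros and poles in total. Assume $v(1)=\pm1$ and $v-v(1)=O(|1-z|^\ep)$. Then
\be
m_j\ge E\equiv\inf_k\frac{2\re(\bar bv)}{1+|v|^2}.
\label{multiplier}
\ee

To prove this, assume $E>0$. Restrict $\Psi=(x,y)\in\cD$ by the $j-1$ conditions that $x$ vanish at the poles of $v$ and $y$ at its zeros. Then $(v-v(1))x$ and $(1/v-v(1))y$ belong to $\cM$. For $h\in\cM$ we have $\langle T(b)x,h\rangle=\int\overline{bx}\,h$ by density, and likewise for $\bar b$. The pairing matrix is antisymmetric, so property (a) of Sec.~\ref{sec_limit} also gives
\[
\re\langle T(b)x,x\rangle+\re\langle T(\bar b)y,y\rangle=\int p\,(|x|^2+|y|^2).
\]
Combining these identities and writing $\Psi'=(vx,y/v)$,
\[
\re\langle T(b)x,vx\rangle+\re\langle T(\bar b)y,y/v\rangle=\int\re(\bar bv)\Big(|x|^2+\frac{|y|^2}{|v|^2}\Big)\ge\frac E2\big(\|\Psi\|^2+\|\Psi'\|^2\big).
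\]
The left-hand side is at most $\|K\Psi\|\|\Psi'\|$, and the right-hand side is at least $E\|\Psi\|\|\Psi'\|$. The min-max principle gives Eq.~\eqref{multiplier}.

\subsection{Asymptotic laws}

In each of the following situations the limit $L\to\infty$ is taken first.

\medskip
\noindent\textbf{Situation I:} $\mu\to w^-$ at fixed $\alpha$. We show that
\be
\lim_{\mu\to w^-}\frac{m_1}{w-\mu}=\frac1{\cosh S},\qquad
S=\frac2\pi\int_0^\pi\arctan\left[\frac{w(1+\cos k)}{\Delta f(k)}\right]\frac{dk}{\sin k}.
\label{law1}
\ee
Put $g=w-\mu$. Then $b=g+\beta$, where $\beta=-w(1+\cos k)+i\Delta f$ does not depend on $\mu$. We use the trial state of Sec.~\ref{sec_phase} with $k_0=\pi$ and $\lambda=g$. Its angle $\tau$ is the arctangent in Eq.~\eqref{law1}, and Eq.~\eqref{S} reduces to the stated $S$. Choose $1-\rho=g\tanh S/(\Delta|f'(\pi)|)$. Then Eq.~\eqref{trial} gives
\[
\limsup_{g\to0}\frac{m_1^2}{g^2}\le\frac{(1-\tanh S)^2e^{2S}+(1+\tanh S)^2}{e^{2S}+1}=\frac1{\cosh^2S}.
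\]

For the lower bound take $v=(Y/X)[1-\eta(1-z)^\ep]$ with a small $\eta>0$. By Eq.~\eqref{tau}, on $(0,\pi)$,
\[
\re(\bar\beta v)=\eta\,|\beta Y/X|\,|1-z|^\ep\sin\frac{\ep(\pi-k)}2\ge{\rm const}\cdot\eta\,(\pi-k)^2 .
\]
As $g\to0$, the infimum in Eq.~\eqref{multiplier} divided by $g$ therefore tends to $2v(-1)/[1+v(-1)^2]$. Since $v(-1)\to e^{-S}$ as $\eta\to0$, Eq.~\eqref{law1} follows.

\medskip
\noindent\textbf{Situation II:} $\alpha\to1^-$ at fixed $|\mu|<w$. Here the mass has an essential singularity,
\be
m_1=[A+o(1)]\exp\left[-\frac{2\,{\rm Ti}_2(\sigma)}{\pi(1-\alpha)}\right],\qquad
\sigma=\frac{2(\mu+w)}{\pi\Delta},\qquad {\rm Ti}_2(\sigma)=\int_0^\sigma\frac{\arctan u}{u}\,du .
\label{law2}
\ee
With a hat denoting the value at $\alpha=1$, where $\hat f=(\pi-k)/2$, the prefactor is given by
\begin{align}
\frac1A&=\frac{e^R}{2\pi}\int_0^\pi\frac{e^{-\hat s(k)}}{\sin(k/2)\,|\hat b(k)|}\,dk,\\
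R&=\frac{2\gamma_E}\pi\arctan\sigma+\frac1\pi\int_0^\pi\Big[\hat\vartheta(q)\cot\frac q2-\frac{2\arctan\sigma}{q}\,\Theta(1-q)\Big]dq .
\end{align}
Here $\gamma_E$ is Euler's constant and $\Theta$ is the step function.

All estimates below are uniform in $1/2\le\alpha<1$. By Eq.~\eqref{f_exp}, $|B|$ is bounded away from zero, $|\vartheta|+|q\vartheta'|$ is bounded, and
\[
\vartheta(q)=\arctan(\sigma_\alpha q^\ep)+O(q),\qquad
\sigma_\alpha=\frac{\mu+w}{\Delta C_\alpha}=\sigma\big[1+\gamma_E\ep+O(\ep^2)\big].
\]
Since $\int_0^1\arctan(\sigma_\alpha q^\ep)\,dq/q={\rm Ti}_2(\sigma_\alpha)/\ep$, Eq.~\eqref{conj} and dominated convergence give
\be
s(0)=\frac{2\,{\rm Ti}_2(\sigma)}{\pi\ep}+R+o(1).
\label{s0}
\ee

For $0<k\le1$ we split the integral \eqref{conj} at $k/2$ and $2k$. The kernel is $O(q/k^2)$ on the first piece and $2/q+O(q+k^2/q^3)$ on the last. The principal value over the middle piece is bounded, because $|\vartheta|+|q\vartheta'|$ is. Hence
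\be
s(k)=\frac2\pi\int_k^1\arctan(\sigma_\alpha q^\ep)\,\frac{dq}q+O(1).
\label{sk}
\ee
On any interval $[\eta,\pi]$ the function $s$ converges boundedly to $\hat s$, since $\vartheta$ converges boundedly everywhere and smoothly away from $q=0$.

By Eq.~\eqref{sk}, for $k\le1$ the integrand of $Ne^{-s(0)}$ is at most $Ck^{\ep-1}\exp[-C'(1-k^\ep)/\ep]$ with $C'>0$. As $\ep\to0$, the interval $(0,\eta)$ thus contributes at most a constant times $\eta^{C'}$. We may therefore take the limit under the integral, and find $Ne^{-s(0)}\to e^{-R}/A$.

Eq.~\eqref{sk} also gives $\max s-\min s\le s(0)+O(1)$. Since $|B_\pm|^2=|B|e^{\pm s}$, Eq.~\eqref{G} yields $\|G\|^2=O(\ep^{-2}N)$. The bounds \eqref{bounds} become $1/m_1=N+O(\ep^{-2})$, and Eq.~\eqref{s0} proves Eq.~\eqref{law2}.

\medskip
\noindent\textbf{Situation III:} $\alpha\to1^-$ at $\mu=-w$. Here the bulk gap stays open, but for every fixed $j$
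\be
\lim_{\alpha\to1^-}\frac{m_j}{1-\alpha}=(2j-1)\,\frac{\pi^3\Delta}{8}.
\label{law3}
\ee
Let $q_j=(2j-1)\pi/4$, $u=\pi^2\Delta/2$ and $t=(1-z)^\ep=|t|e^{-i\ep(\pi-k)/2}$. Now $p=w(1-\cos k)$, and Eq.~\eqref{f_exp} gives, uniformly on $(0,\pi]$,
\be
|t|\,f=\frac{\pi-k}2+O(\ep).
\label{tf}
\ee

For the lower bound take $v=\tan\zeta$, with $\zeta=q_j-(q_j-\eta)t$ and $0<\eta<\pi/4$. Then $v(1)=\pm1$. In the closed disc $t$ is real only for real $z$. For small $\ep$, the zeros and poles of $v$ are therefore the $j-1$ points where $\zeta=\pi/2,\dots,(j-1)\pi/2$. Moreover,
\[
\frac{2\re(\bar bv)}{1+|v|^2}=p\,\frac{\sin(2\re\zeta)}{\cosh(2\im\zeta)}+\Delta f\tanh(2\im\zeta).
\]
By Eq.~\eqref{tf}, the second term is $\ep u(q_j-\eta)(1-k/\pi)^2+O(\ep^2)$. The first term is $O(\ep^2)$ for $k<\ep$. For $k\ge\ep$ it exceeds a positive constant times $k^2$, because $\zeta\to\eta$ uniformly there. The infimum is thus at least $\ep u(q_j-\eta)-O(\ep^2)$, and Eq.~\eqref{multiplier} gives $\liminf m_j/\ep\ge uq_j$.

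For the upper bound let $Z$ lie in the span of the functions $\sin[q_i(1+t)]$ with $i\le j$, so that $Z(-1)=0$. Take
\[
\Psi=(x,y)=\big(\varphi Z(t),\;\varphi Z(-t)\big)\in\cD .
\]
At $\mu=-w$ the derivative $\vartheta'$ is uniformly bounded, so $s$ is equicontinuous as $\ep\to0$. By Eqs.~\eqref{N} and \eqref{tf}, the measure $\ep|\varphi|^2dk/2\pi$ then concentrates at $k=0$, and in the variable $|t|$ it tends to $d|t|/u$ on $[0,1]$. Hence $\ep u\|\Psi\|^2\to\int_{-1}^1|Z|^2dt$.

The function $b\varphi Z(\bar t)$ has only negative Fourier modes, so
\[
\|T(b)x\|\le\big\|b\varphi\,[Z(t)-Z(\bar t)]\big\|,\qquad |b|\,|t-\bar t|=\ep\,[u+O(|k|+\ep)].
\]
The corresponding bound holds for $T(b)y$. Further, $T(\bar b)y=2T(p)y-T(b)y$, and $\|py\|=O(\ep)$ because $Z(-1)=0$. Altogether,
\[
\limsup_{\ep\to0}\frac{\|K\Psi\|^2}{\ep^2\|\Psi\|^2}\le u^2\,\frac{\int_{-1}^1|Z'|^2dt}{\int_{-1}^1|Z|^2dt}\le u^2q_j^2,
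\]
uniformly on this $j$-dimensional space. This proves Eq.~\eqref{law3}.

\medskip
\noindent\textbf{Situation IV:} $\alpha\to1^-$ at fixed $\mu\le-w$. Since $p\ge|\mu+w|$, every $m_j$ is at least $|\mu+w|$. The operator $K$ differs from its value at $\mu=-w$ by an operator of norm $|\mu+w|$, so Eq.~\eqref{law3} gives
\be
m_j=|\mu+w|+O(1-\alpha)\qquad\text{for every fixed }j .
\ee
On the other hand, by Eq.~\eqref{tf},
\[
\liminf_{\alpha\to1^-}E_g\ge\min_{0\le k\le\pi}\sqrt{(\mu+w\cos k)^2+\Delta^2(\pi-k)^2/4}\;>\;|\mu+w| .
\]
The number of MDMs therefore tends to infinity as $\alpha\to1^-$, although $\nu=+1/2$ throughout.

\section{Conclusion}
\label{sec_conclusion}

For $0<\alpha<1$ the two ends of the LRK chain remain coupled in the thermodynamic limit, through the common amplitude of a tail $n^{\alpha/2-1}$. This boundary condition leads to the mass equation \eqref{secular}, and it turns the numerically observed phase diagram of Ref.~\cite{maity19} for $\alpha<1$ into a theorem. It also yields the three laws \eqref{law1}, \eqref{law2} and \eqref{law3}. By the second, the mass disappears faster than any power of $1-\alpha$ at the boundary with the Majorana phase. By the third, the edge levels near $\mu=-w$, $\alpha=1$ have the ratios $1:3:5:\dots$ familiar from a critical open Ising chain, with $1/(1-\alpha)$ in the role of its length.

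We have not determined the rate of convergence in $L$. The joint limit $L\to\infty$, $\alpha\to1$, and chains whose hopping decays as slowly as their pairing, also lie outside the present analysis.

\appendix

\section{Two estimates for the finite chain}
\label{app}

Let $W=(1-z)\omega=|1-z|^\alpha$. Let $\Phi_n$ be the monic orthogonal polynomials for this weight on the circle, and let $\Phi_n^*(z)=z^n\Phi_n(1/z)$. These are the circular Jacobi polynomials~\cite{ismail01}:
\be
\Phi_n^*(z)={}_2F_1(-n,\delta;-n-\delta;z)=\sum_{j=0}^n d_j\,\frac{(n-j+\delta)\,d_{n-j}}{(n+\delta)\,d_n}\,z^j,\qquad d_j=\frac{\Gamma(j+\delta)}{\Gamma(\delta)\,j!}.
\label{jacobi}
\ee
By Szeg\H{o}'s theorem~\cite{szego}, $\mathcal N_n=\int W|\Phi_n|^2$ decreases to $\exp\int\ln W=1$.

\medskip
\noindent\textbf{(i) Approximation of $(d,d)$:} Let $n=L-1$ and $\xi=\Phi_n+\Phi_n^*$. Its coefficients are
\[
\xi_j=\frac{n+2\delta}{n+\delta}\,\frac{d_jd_{n-j}}{d_n}.
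\]
The ratio $d_{n-j}/d_n$ is bounded for $j\le L/2$ and tends to one for fixed $j$. Hence $\xi\to(d,d)$ by dominated convergence.

By orthogonality, $(W\xi)_m=(\omega\xi)_m-(\omega\xi)_{m-1}$ vanishes for $0<m<n$ and equals $\mathcal N_n$ for $m=n$. So $(\omega\xi)_m$ is constant for $0\le m<n$. The symmetries $\xi_j=\xi_{n-j}$ and $\omega_m=-\omega_{-1-m}$ give $(\omega\xi)_m=-(\omega\xi)_{n-1-m}$, so the constant is zero. Therefore
\[
T_L(\omega)\xi=\mathcal N_nz^n\to(0,1)=\big(T(\omega)d,\,T(\bar\omega)d\big),
\]
as required.

\medskip
\noindent\textbf{(ii) Proof of Eq.~\eqref{apriori}:} We follow Pollard's method for the mean convergence of orthogonal series~\cite{pollard48}. Since $d_j$ decreases and $(j+\delta)d_j$ increases, the coefficients in Eq.~\eqref{jacobi} decrease with $j$ and are at most $d_j$. Summing by parts beyond $j\approx1/|1-z|$ gives, uniformly in $n$,
\be
|\Phi_n|=|\Phi_n^*|\le C|1-z|^{-\delta}.
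\label{Phi_bound}
\ee

For a polynomial $\psi$ of degree less than $L$, put $h_m=(\omega\psi)_m$ and $F=(1-z)\sum_{m=-1}^{L-1}h_mz^m$. The Fourier coefficients of $F$ and $W\psi$ agree for $0\le m<L$. The Christoffel-Darboux formula~\cite{szego} therefore gives
\[
\mathcal N_L\,\psi=\Phi_L^*\,P\big(\overline{\Phi_L^*}F\big)-\Phi_L\,P\big(\overline{\Phi_L}F\big).
\]
The projection $P$ is bounded on $L^2$ with the weight $|1-z|^{-2a}$ whenever $|a|<1/2$~\cite{hunt73}. We take $a=\delta+\ep/4$ and use Eq.~\eqref{Phi_bound} twice:
\[
\big\||1-z|^{-\ep/4}\psi\big\|\le C\big\||1-z|^{-\alpha-\ep/4}F\big\|\le C'\big(\|T_L(\omega)\psi\|+|h_{-1}|\big).
\]
Finally $|h_0-h_{-1}|=|(W\psi)_0|\le2\|\psi\|$, and $b-\Delta C_\alpha\omega$ is bounded. This proves Eq.~\eqref{apriori}.

\end{document}
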